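\documentclass[hidelinks,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\SFC}{\textsc{Strong $F$-closure}}
\newcommand{\STC}{\textsc{Strong Triadic Closure}}

\title{Strong Subgraph Closure without Random Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \SFC{} problem asks for $k$ edges of a graph $G$ that do not include all the edges of any induced copy of $F$. Golovach, Heggernes, Konstantinidis, Lima, and Papadopoulos proved that it is FPT when parameterized by $k+|V(F)|$, provided that $F$ has at least two edges. Their proof uses a kernelization, random separation, a derandomization lemma, and a knapsack computation. We give a short proof that relies on no outside result. A single exchange argument replaces the last three tools, and a symmetry argument replaces the kernelization. The resulting algorithm is deterministic and meets the earlier time bounds. When $F$ has a component on at least three vertices, its exponential factor does not depend on $F$.

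We also give a short proof of the accompanying lower bound, which rules out a polynomial kernel for $F=P_3$ on split graphs unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{abstract}

\section{Introduction}

Edge deletion problems ask for a large subgraph in which a given pattern does not occur. A variant that originates in the study of social networks forbids only those occurrences that were already induced in the input graph. When the pattern is the three-vertex path $P_3$, this is \STC{}, which is NP-hard~\cite{ST14}, even on split graphs~\cite{KP}.

Golovach, Heggernes, Konstantinidis, Lima, and Papadopoulos~\cite{GHKLP} extended the problem to an arbitrary pattern $F$. In their terminology, a spanning subgraph $H$ of $G$ \emph{satisfies the $F$-closure} if there is no vertex set $S$ for which both $H[S]$ and $G[S]$ are isomorphic to $F$. The edges of $H$ are called \emph{strong}, and the other edges of $G$ are called \emph{weak}.

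\medskip
\noindent
\begin{tabular}{@{\hspace{\parindent}}lp{0.8\textwidth}}
\multicolumn{2}{@{\hspace{\parindent}}l}{\SFC}\\
\textbf{Input:} & A graph $G$ and an integer $k\ge 0$.\\
\textbf{Task:} & Determine whether the $F$-closure can be satisfied with $k$ or more strong edges.
\end{tabular}
\medskip

The main theorem of~\cite{GHKLP} states that the problem is FPT when parameterized by $k+|V(F)|$, for all $F$ with at least two edges. The most involved case of its proof is the one in which $F$ consists of disjoint edges and isolated vertices. There a solution is isolated by random separation~\cite{CCC06}, this step is derandomized with a set family taken from~\cite{CCHPP16}, and the pieces are assembled by solving a variant of \textsc{Knapsack}. We are not aware of another proof for general $F$. For $F=P_3$, Gr\"uttemeier and Komusiewicz~\cite{GK} independently gave a $k^{O(k)}\cdot n$ time algorithm, together with a kernel lower bound on general graphs.

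In this paper, we reprove the two principal results of~\cite{GHKLP} on the parameter $k$.
\begin{itemize}
\item
In Section~\ref{sec:strong}, we prove the main theorem from first principles. The key step is Lemma~\ref{lem:exchange}, which finds a $k$-vertex set of minimum independence number in a graph of bounded degree. It rests on one observation: if a component of an optimal set avoids the smaller optimal sets computed so far, then everything outside that component can be replaced by one of them. The running times are listed in Table~\ref{tab:results}.
\item
In Section~\ref{sec:stc}, we turn to the kernel lower bound for \STC{} on split graphs. We keep the gadget of~\cite{GHKLP} and its edge count over weak components, but use exactly one pair of auxiliary vertices for each set to be packed. The pigeonhole principle then replaces the four structural claims of the original proof. This section is independent of Section~\ref{sec:strong}.
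\end{itemize}

Several ingredients of Section~\ref{sec:strong} come from~\cite{GHKLP}: the division into two cases, the use of stars and matchings as trivial solutions, the grouping of twins, and the treatment of the isolated vertices of $F$. The idea of avoiding random separation by an exchange argument is due to Bonnet, Escoffier, Paschos, and Tourniaire~\cite{BEPT}, whose work on graph partitioning is the closest precedent for Lemma~\ref{lem:exchange}. They replace one component of an optimal solution by a best connected set, and branch when this set collides with the solution. We keep the component and replace the remainder, so that no branching on collisions is needed. Other methods for fixed-cardinality problems in graphs of bounded degree appear in~\cite{KS15,SZ}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l l l c|}\hline
Pattern $F$ & Bound in~\cite{GHKLP} & Bound here & Lemma\\\hline
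$pK_1+qK_2$ with $q\ge2$ & $2^{O((k+p)\log(k+p))}$ & $2^{O((k+p)\log(k+p))}$ & \ref{lem:matching}\\
has two adjacent edges & $2^{O(k^2)}(|V(F)|+k)^{O(k)}$ & $2^{O(k^2)}$ & \ref{lem:adjacent}\\\hline
\end{tabular}
\caption{Running times for \SFC{}, with polynomial factors omitted.}
\label{tab:results}
\end{table}

\section{Preliminaries}

Graphs are finite, simple, and undirected, and the input graph $G$ has $n$ vertices and $m$ edges. We write $+$ for disjoint union, $pK_1$ for $p$ isolated vertices, and $qK_2$ for $q$ disjoint edges. The set $N[S]$ consists of the vertices of $S$ and their neighbors, and $V(A)$ is the set of endpoints of an edge set $A$. Two edges are \emph{adjacent} if they share an endpoint.

A \emph{copy} of $F$ is an induced subgraph of $G$ isomorphic to $F$. We call a set $A\subseteq E(G)$ \emph{valid} if no copy of $F$ has all its edges in $A$. If $H[S]$ and $G[S]$ are both isomorphic to $F$, then they have equally many edges and so coincide. Thus $H$ satisfies the $F$-closure exactly when $E(H)$ is valid. Since subsets of valid sets are valid, we have the following.

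\begin{observation}\label{obs:valid}
An instance $(G,k)$ is a yes-instance if and only if $G$ has a valid set of exactly $k$ edges.
\end{observation}

A problem is \emph{FPT} with parameter $k$ if it can be solved in time $f(k)\cdot n^{O(1)}$ for a computable function $f$. A \emph{compression of size $g(k)$} is a polynomial-time reduction, to any problem, whose output has at most $g(k)$ bits. A polynomial kernel is in particular a compression of polynomial size. The book~\cite{Cygan} gives further background.

\section{Fixed-parameter tractability of Strong $F$-closure}\label{sec:strong}

In this section $F$ has at least two edges and may be part of the input; no hidden constant depends on $F$. We assume throughout that
\[
|E(F)|\le k\le m \qquad\text{and}\qquad |V(F)|\le n .
\]
Indeed, the answer is no if $k>m$. If $k\le m$ and one of the other inequalities fails, then any $k$ edges form a valid set.

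We begin with the exchange argument. For a vertex set $A$ of a graph $C$, let $\alpha(A)$ be the maximum size of an independent set of $C$ contained in $A$.

\begin{lemma}\label{lem:exchange}
Let $C$ be a graph of maximum degree at most $D$, and let $1\le k\le|V(C)|$. A set of $k$ vertices minimizing $\alpha$ can be found in time $(2k^2+2kD)^{k}\cdot|V(C)|^{O(1)}$.
\end{lemma}

\begin{proof}
Call a set \emph{optimal} if it minimizes $\alpha$ among the sets of its size. We compute optimal sets $B_0=\emptyset,B_1,\dots,B_k$ with $|B_j|=j$, in this order. Suppose that $B_0,\dots,B_{j-1}$ are known, and let $U$ be their union, so that $|U|\le k^2$.

A \emph{candidate} is a set of $j$ vertices that can be listed so that each vertex after the first lies in $U$ or is adjacent to an earlier one. There are at most $k^2+kD$ choices for each vertex after the first. We generate all such lists, evaluate $\alpha$ on each candidate by trying its at most $2^k$ subsets, and let $B_j$ be the best candidate. This takes the stated time, and it remains to show that some candidate is optimal.

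Let $A$ be an optimal set of size $j$. If every component of $C[A]$ meets $U$, then $A$ is a candidate: list the components one after another, each in breadth-first order from a vertex of $U$. Otherwise, let $K$ be the vertex set of a component that avoids $U$, and let $i=j-|K|<j$. Since $B_i\subseteq U$, the set $K\cup B_i$ has exactly $j$ vertices. It is a candidate, as we can list $K$ in breadth-first order and then append $B_i$. It is also optimal, because
\[
\alpha(K\cup B_i)\le\alpha(K)+\alpha(B_i)\le\alpha(K)+\alpha(A\setminus K)=\alpha(A).\qedhere
\]
\end{proof}

This settles the patterns that have no two adjacent edges.

\begin{lemma}\label{lem:matching}
If $F=pK_1+qK_2$ with $q\ge2$, then \SFC{} is solvable in time $2^{O((k+p)\log(k+p))}\cdot n^{O(1)}$.
\end{lemma}

\begin{proof}
Since $F$ has two disjoint edges, the edges at any one vertex form a valid set. So we answer yes unless all degrees in $G$ are less than $k$.

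If $n<k|V(F)|$, we check every set of $k$ edges against every set of $|V(F)|$ vertices. Copies of $F$ are recognized by their degree sequence, and $|V(F)|\le p+2k$, so this takes the stated time.

Suppose that $n\ge k|V(F)|$. Every set $S$ of fewer than $|V(F)|$ vertices has $|N[S]|\le k|S|<n$. Hence every copy of $qK_2$ extends to a copy of $F$ by adding isolated vertices one at a time. Consequently, an edge set is valid if and only if it contains no induced matching of $G$ with $q$ edges.

Let $C$ be the graph on $E(G)$ in which two edges are joined unless they form an induced matching. The independent sets of $C$ are the induced matchings of $G$, so $A$ is valid if and only if $\alpha(A)<q$. Every neighbor of $uv$ in $C$ has an endpoint in $N[\{u,v\}]$, so $C$ has maximum degree at most $2k^2$. Lemma~\ref{lem:exchange} now solves the instance in time $2^{O(k\log k)}\cdot n^{O(1)}$.
\end{proof}

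For the remaining patterns, there are few edge sets to try up to symmetry.

\begin{lemma}\label{lem:adjacent}
If $F$ has two adjacent edges, then \SFC{} is solvable in time $2^{O(k^2)}\cdot n^{O(1)}$.
\end{lemma}

\begin{proof}
Every matching is valid. We compute a maximal matching and answer yes if it has at least $k$ edges. Otherwise its endpoints form a vertex cover $X$ with $|X|<2k$.

Group the vertices outside $X$ by their neighborhoods, which gives at most $4^k$ groups. Mark the vertices of $X$ and $k$ vertices of each group, or the whole group if it is smaller. A set of $k$ edges has at most $k$ endpoints outside $X$, so permuting vertices within the groups can move all these endpoints to marked vertices. Such a permutation is an automorphism of $G$ and thus preserves validity. It therefore suffices to test the sets $A$ of $k$ edges with marked endpoints, and there are at most $(2k+k4^k)^{2k}=2^{O(k^2)}$ of them.

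To test $A$, let $W=X\cup V(A)$, so that $|W|\le3k$. In a copy of $F$ with all its edges in $A$, the vertices outside $W$ are isolated. Moreover, the vertices of $G$ outside $W$ are pairwise nonadjacent. Hence $A$ is invalid if and only if there is a set $T\subseteq W$ with $r=|V(F)|-|T|\ge0$ such that
\begin{itemize}
\item all edges of $G[T]$ are in $A$, and $G[T]+rK_1$ is isomorphic to $F$; and
\item at least $r$ vertices outside $W$ have no neighbor in $T$.
\end{itemize}
We try the at most $8^k$ sets $T$. Since $|E(F)|\le k$, each isomorphism test needs at most $(2k)!$ bijections between the non-isolated vertices.
\end{proof}

Every graph with at least two edges is covered by Lemma~\ref{lem:matching} or Lemma~\ref{lem:adjacent}, and the main theorem follows.

\begin{theorem}[{\cite[Theorem~1]{GHKLP}}]\label{thm:main}
For graphs $F$ with at least two edges, \SFC{} is FPT when parameterized by $k+|V(F)|$.
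\end{theorem}

The hypothesis excludes exactly the graphs $pK_1$ and $pK_1+K_2$. For these the problem is co-W[1]-hard when parameterized by $p$~\cite{GHKLP}. For fixed $p$ it is solvable in polynomial time by listing all copies of $F$, since each copy has at most one edge. Thus \SFC{} is FPT in $k$ for every fixed $F$. Our time bounds also give the following extension of~\cite[Corollary~1]{GHKLP}.

\begin{corollary}
With $F$ as part of the input, \SFC{} is FPT when parameterized by $k$ alone, provided that $F$ has no isolated vertices or has a component on at least three vertices.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:adjacent}, or Lemma~\ref{lem:matching} with $p=0$. In the remaining case $F=K_2$, only the empty set is valid.
\end{proof}

\section{A kernel lower bound for \STC}\label{sec:stc}

We now let $F=P_3$. Recall that the vertices of a \emph{split graph} can be divided into a clique and an independent set. We reduce from \textsc{Perfect $d$-Set Matching}: given a set $Z$ of size $dt$ and subsets $S_1,\dots,S_s\subseteq Z$ of size $d$, decide whether $t$ of these subsets are pairwise disjoint. We use the following result of Dell and Marx, in the form stated in~\cite[Theorem~3]{GJLS}.

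\begin{proposition}[{\cite[Theorem~1.2]{DM}}]\label{prop:DM}
Let $d\ge3$ and $\varepsilon>0$ be fixed. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, \textsc{Perfect $d$-Set Matching} has no compression of size $O(t^{d-\varepsilon})$.
\end{proposition}

\begin{theorem}[{\cite[Theorem~2]{GHKLP}}]\label{thm:kernel}
Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, \STC{} on split graphs has no compression of size polynomial in $k$.
\end{theorem}

\begin{proof}
Given an instance of \textsc{Perfect $d$-Set Matching} with $d\ge3$, we build a split graph $G$. Its clique is $Q=Z\cup Y$, where $Y=\{y_1,\dots,y_t\}$, and its independent set is $I=\{w_1,\dots,w_s,x_1,\dots,x_t\}$. Each $v\in I$ is adjacent to all vertices of $Q$ outside the set $\overline N(v)$, where
\[
\overline N(w_i)=S_i\qquad\text{and}\qquad\overline N(x_j)=\{y_j\}.
\]
We set $k=\binom{|Q|}{2}+t$. Every copy of $P_3$ has its middle vertex in $Q$ and at least one end in $I$. Hence a set of strong edges is valid if and only if
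\begin{enumerate}
\item[(a)] each vertex of $Q$ has at most one strong edge to $I$; and
\item[(b)] if $av$ is strong, with $a\in Q$ and $v\in I$, then all edges from $a$ to $\overline N(v)$ are weak.
\end{enumerate}

Suppose that $t$ of the sets are pairwise disjoint, say $S_1,\dots,S_t$. Inside $Q$, let the weak edges be those from $y_j$ to $S_j$, for $j\le t$. Between $Q$ and $I$, let the strong edges be $w_jy_j$ and those from $x_j$ to $S_j$, for $j\le t$. Then (a) and (b) hold, and there are $\binom{|Q|}{2}-dt+(d+1)t=k$ strong edges.

Conversely, take a valid set of $k$ strong edges. Let $R$ be the graph on $Q$ formed by the weak edges inside $Q$, and let $M$ be the set of vertices of $Q$ with a strong edge to $I$. By (a), each $a\in M$ has a unique strong neighbor $v(a)\in I$, so $|M|-|E(R)|=t$. A component of $R$ contributes at most $1$ to this difference, with equality only if it is a tree whose vertices all lie in $M$. So there are at least $t$ such trees.

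Consider one of these trees. By (b), each of its vertices $a$ is adjacent in the tree to all of the nonempty set $\overline N(v(a))$. In particular the tree has an edge, and hence a leaf $a$. For this leaf $|\overline N(v(a))|=1$, so its neighbor lies in $Y$. Thus each of the trees meets $Y$. As $|Y|=t$, each contains exactly one vertex $y$ of $Y$. The set $\overline N(v(y))$ lies in the same tree and avoids $y$, so it avoids $Y$ and must be one of the sets $S_i$. The trees therefore contain $t$ pairwise disjoint sets $S_i$.

Finally, $k=O(t^2)$ for fixed $d$. A compression of size $O(k^c)$, with $c$ a positive integer, would give a compression of size $O(t^{2c})$ for \textsc{Perfect $(2c+1)$-Set Matching}. Proposition~\ref{prop:DM} completes the proof.
\end{proof}

\section{Concluding remarks}

The correctness of Lemma~\ref{lem:exchange} uses only two properties of $\alpha$: it is subadditive on disjoint sets, and it is additive on disjoint sets with no edges between them. The same algorithm therefore minimizes, for example, the domination number or the clique cover number of a $k$-vertex induced subgraph.

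We close with a question on running times. In Lemma~\ref{lem:adjacent}, suppose that no vertex of $F$ is incident to all its edges. Then stars are valid as well as matchings, so a nontrivial instance has fewer than $2k^2$ edges, and testing all sets of $k$ edges takes time $2^{O(k\log k)}\cdot n^{O(1)}$. The factor $2^{O(k^2)}$ thus arises only when $F$ consists of a star and isolated vertices. Can it be lowered to $2^{O(k\log k)}$ for all such $F$, as it can for $P_3$~\cite{GK}?

\begin{thebibliography}{99}

\bibitem{BEPT}
\'E.~Bonnet, B.~Escoffier, V.~Th. Paschos, and \'E.~Tourniaire.
Multi-parameter complexity analysis for constrained size graph problems: using greediness for parameterization.
In \emph{IPEC 2013}. arXiv:1306.2217.

\bibitem{CCC06}
L.~Cai, S.~M. Chan, and S.~O. Chan.
Random separation: a new method for solving fixed-cardinality optimization problems.
In \emph{IWPEC 2006}.

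\bibitem{CCHPP16}
R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, and M.~Pilipczuk.
Designing FPT algorithms for cut problems using randomized contractions.
\emph{SIAM J. Comput.}, 45, 2016.

\bibitem{Cygan}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DM}
H.~Dell and D.~Marx.
Kernelization of packing problems.
In \emph{SODA 2012}. Full version: arXiv:1812.03155.

\bibitem{GJLS}
A.~C. Giannopoulou, B.~M.~P. Jansen, D.~Lokshtanov, and S.~Saurabh.
Uniform kernelization complexity of hitting forbidden minors.
\emph{ACM Trans. Algorithms}, 13, 2017. Numbering as in arXiv:1502.03965.

\bibitem{GHKLP}
P.~A. Golovach, P.~Heggernes, A.~L. Konstantinidis, P.~T. Lima, and C.~Papadopoulos.
Parameterized aspects of strong subgraph closure.
In \emph{SWAT 2018}, LIPIcs 101, 23:1--23:13. Numbering and comparisons refer to arXiv:1802.10386.

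\bibitem{GK}
N.~Gr\"uttemeier and C.~Komusiewicz.
On the relation of strong triadic closure and cluster deletion.
In \emph{WG 2018}. Full version: arXiv:1803.00807.

\bibitem{KS15}
C.~Komusiewicz and M.~Sorge.
An algorithmic framework for fixed-cardinality optimization in sparse graphs applied to dense subgraph problems.
\emph{Discrete Appl. Math.}, 193, 2015.

\bibitem{KP}
A.~L. Konstantinidis and C.~Papadopoulos.
Maximizing the strong triadic closure in split graphs and proper interval graphs.
arXiv:1609.09433.

\bibitem{SZ}
H.~Shachnai and M.~Zehavi.
Parameterized algorithms for graph partitioning problems.
arXiv:1403.0099.

\bibitem{ST14}
S.~Sintos and P.~Tsaparas.
Using strong triadic closure to characterize ties in social networks.
In \emph{KDD 2014}.

\end{thebibliography}

\end{document}
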